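\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\let\phi=\varphi
\let\epsilon=\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\sc Order isomorphisms between cones of arbitrary JB-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all order isomorphisms between the cones of two JB-algebras, with no assumption on the map or on the algebras, which need not be unital. They are exactly the compositions of a linear order isomorphism with a rescaling of the characters that live on the largest associative ideal, and we characterize the families of scalar functions that define such a rescaling. It follows that JB-algebras with order isomorphic cones are linearly order isomorphic. They are Jordan isomorphic if one of them is $\sigma$-unital, but not in general. We also answer a question of van Imhoff and Roelands on extensions to the bidual, and we show that complete order unit spaces with order isomorphic cones are linearly order isomorphic.
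\end{abstract}

\section{Introduction}

An order isomorphism between two cones is a bijection that preserves the order in both directions. It need not be linear, homogeneous, or continuous. For a given class of cones there are two basic problems: to list all order isomorphisms, and to decide how much of the surrounding space is determined by the cone as a partially ordered set.

Beginning with the causal cone of Minkowski space \cite{Z}, linearity has been derived from linear relations between extreme rays by Alexandrov \cite{A}, by Noll and Sch\"affer \cite{NS}, and by Lemmens, van Gaans and van Imhoff \cite{LGI}. The spaces $C(X)$ behave differently and have many non-linear order automorphisms. Kaplansky \cite{K1} proved that the order of $C(X)$ nevertheless determines the compact space $X$. The order isomorphisms of these spaces act pointwise on a dense $G_\delta$-set, see Cabello S\'anchez \cite{CS}, and their possible discontinuity is tied to Stone--\v{C}ech compactifications \cite{K2,LS}.

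Both kinds of behaviour occur in JB-algebras, a class that includes the self-adjoint parts of $C^*$-algebras. Linearity was proved by Moln\'ar \cite{M} for the positive operators on a Hilbert space, and by Mori \cite{Mo} for von Neumann algebras without an abelian summand. Van Imhoff and Roelands described the order isomorphisms between cones of atomic JBW-algebras, and deduced that such a cone determines the algebra \cite[Theorem~3.8, Corollary~3.9]{IR}. For unital JB-algebras without closed ideals of codimension one, they showed that an order isomorphism is linear if and only if it extends to a $\sigma$-weak homeomorphism between the cones of the atomic parts of the biduals \cite[Theorem~4.6]{IR}. They asked whether every order isomorphism between cones of unital JB-algebras has such an extension.

The closest later work concerns $C^*$-algebras. El Khatiri \cite{EK} treats $AW^*$-algebras, and describes an order isomorphism between the self-adjoint parts of unital $C^*$-algebras by extending it to the regular monotone completions. In particular, it is affine if these have no abelian summand. That description takes place in the completions, which do not determine the algebras. Hatori and Oi \cite{HO} describe the positively homogeneous order isomorphisms between cones of non-unital $C^*$-algebras, and Moln\'ar and Zhang \cite{MZ} have announced that additivity can be dropped from Kadison's theorem on linear order isomorphisms. For linear maps, Brown \cite[Corollary~4.7]{B} had shown that a $C^*$-algebra which is linearly order isomorphic to a $\sigma$-unital one is Jordan isomorphic to it.

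In this paper we solve both basic problems for all JB-algebras. Our main result, Theorem~\ref{t:main}, states that the order isomorphisms $f\colon A_+\to B_+$ are exactly the maps
\[
f=T\circ\Phi_g,
\]
where $T\colon A\to B$ is a linear order isomorphism and $\Phi_g$ is given by a family $g$ of increasing homeomorphisms of $\R_+$ that satisfies three explicit conditions. The map $\Phi_g$ applies these homeomorphisms to the values of the characters, and it changes its argument only by an element of the largest associative closed ideal $I_A$. This ideal need not be a direct summand, and the point of the theorem is that a linear factor exists on all of $A$ even so. In particular, all order isomorphisms are linear precisely when $I_A=\{0\}$, so the extension condition in \cite[Theorem~4.6]{IR} always holds under the hypothesis of that theorem.

In section 3 we show that an order isomorphism induces a bijection between the pure states, Proposition~\ref{p:tau}. Here directed half-spaces take over the role of Kaplansky's prime lattice ideals. The idea of exploiting linear relations between extreme rays \cite{A,NS,LGI} can then be used in the dual cone, where extreme rays always exist, Theorem~\ref{t:linear}. In section 4 we prove the main theorem. We also determine which order isomorphisms extend to order isomorphisms of the atomic parts of the biduals, Proposition~\ref{p:continuity}, and obtain a negative answer to the question above.

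In section 5 we find all JB-algebras whose cone is order isomorphic to a given one, Theorem~\ref{t:isotope}. If $A/I_A$ is $\sigma$-unital, for instance if $A$ is unital, separable, or associative, then the partially ordered set $A_+$ determines $A$ up to Jordan isomorphism, Theorem~\ref{t:kaplansky}. This contains the isomorphism theorems of Kaplansky, of Brown, and of van Imhoff and Roelands quoted above. Example~\ref{e:plank} shows that the hypothesis cannot be omitted. We end with the corresponding result for complete order unit spaces, Theorem~\ref{t:ous}.

\section{Preliminaries}

\subsection{Partially ordered vector spaces}

Every space $A$ in this paper is a JB-algebra or a \emph{complete order unit space}, that is, an Archimedean partially ordered vector space with an order unit $e$ that is complete for the order unit norm. In both cases $A$ is a real Banach space with a closed cone $A_+$, and each $x\in A$ is dominated by a positive element of norm at most $\|x\|$. Positive linear maps between such spaces are bounded.

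A \emph{state} is a positive functional of norm one. It is \emph{pure} if every positive functional below it is a multiple of it, and $P_A$ denotes the set of pure states. By the Krein--Milman theorem, $x\ge0$ if and only if $\phi(x)\ge0$ for all $\phi\in P_A$, and $\|x\|=\sup_{\phi\in P_A}|\phi(x)|$. Any three distinct pure states are linearly independent, because a linear relation would express one of them as a positive combination of the others.

A set $\Omega\subseteq A$ is an \emph{upper set} if $\Omega+A_+\subseteq\Omega$. A non-empty set $L\subseteq A_+$ is a \emph{directed lower set} if any two of its elements have an upper bound in $L$, and $0\le x\le y\in L$ implies $x\in L$. Directed lower sets are convex, and they are preserved by order isomorphisms between cones.

\subsection{JB-algebras}

A \emph{JB-algebra} is a real Jordan algebra $(A,\circ)$ with a complete norm such that $\|x\circ y\|\le\|x\|\|y\|$ and $\|x\|^2=\|x^2\|\le\|x^2+y^2\|$. \emph{We do not assume that it has a unit.} Its cone is the set of squares. The following facts can be found in \cite[Chapters~3 and~4]{HS} and \cite[Chapters~1 and~2]{AS}.

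Quotients by closed ideals are JB-algebras. Jordan homomorphisms between JB-algebras are contractive and have closed range, and they are isometric if injective. The bidual $A^{**}$ is a JBW-algebra, whose unit we denote by $e$, and its normal states are the states of $A$. We put $\tilde A:=A+\R e$. The product of $A^{**}$ is separately $\sigma$-weakly continuous and jointly $\sigma$-strongly continuous on bounded sets, and bounded increasing nets converge $\sigma$-strongly.

The \emph{quadratic representation} $U_xy:=2x\circ(x\circ y)-x^2\circ y$ is a positive map. If $x$ is invertible, it is a linear order automorphism with inverse $U_{x^{-1}}$. We have $U_xU_y=U_{x\circ y}$ when $x$ and $y$ are continuous functions of a single element, and in general
\begin{equation}\label{e:square}
(U_xy)^2=U_xU_yx^2.
\end{equation}
The $\sigma$-weakly closed ideals of $A^{**}$ are the sets $U_cA^{**}$ with $c$ a central projection, and then $U_c+U_{e-c}$ is the identity.

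A \emph{character} of $A$ is a non-zero Jordan homomorphism $A\to\R$. The set $X_A$ of characters, which may be empty, is locally compact in the weak* topology, and it is compact if $A$ is unital. We write $\hat x(\chi):=\chi(x)$. By the Stone--Weierstrass theorem the homomorphism $x\mapsto\hat x$ maps $A$ onto $C_0(X_A)$, and hence $A_+$ onto $C_0(X_A)_+$.

An element $a\in A_+$ is \emph{strictly positive} if $\phi(a)>0$ for every state $\phi$, and $A$ is \emph{$\sigma$-unital} if it has such an element. Unital algebras, separable algebras, and quotients of $\sigma$-unital algebras are $\sigma$-unital.

\subsection{Linear order isomorphisms}

We use the following form of the Jordan analogue of Kadison's theorem, see \cite[Proposition~2.6]{IR}. It rests on a theorem of Wright and Youngson \cite{WY}.

\begin{proposition}\label{p:kadison}
The linear order isomorphisms $T\colon A\to B$ between unital JB-algebras are the maps $U_yJ$, where $y\in B$ is positive and invertible and $J\colon A\to B$ is a Jordan isomorphism. Here $y^2=Te$.
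\end{proposition}

If $T$ is a linear order isomorphism between arbitrary JB-algebras, then so is $T^{**}$, and the proposition applies to $T^{**}$. If $A$ is unital, then $Te\in B$ is invertible in $B^{**}$, so $B$ is unital by the functional calculus.

\section{Order isomorphisms and pure states}

Throughout this section $f\colon A_+\to B_+$ is an order isomorphism. Note that $f(0)=0$.

\subsection{The induced bijection between pure states}

In this subsection $A$ and $B$ may be JB-algebras or complete order unit spaces. For $\phi\in P_A$ and $t>0$ put
\[
H(\phi,t):=\{x\in A_+\colon\phi(x)<t\}.
\]
The next two lemmas use standard arguments from the theory of compact convex sets.

\begin{lemma}\label{l:halfspace}
The set $H(\phi,t)$ is a directed lower set, and $\phi$ is the only pure state that is bounded on it.
\end{lemma}

\begin{proof}
The function $p(a,b):=\inf\{\phi(z)\colon z\ge a,\ z\ge b\}$ is finite and sublinear on $A\times A$. Let $x,y\in H(\phi,t)$. By the Hahn--Banach theorem there is a linear functional $(a,b)\mapsto\mu_1(a)+\mu_2(b)$ that is dominated by $p$ and equals $p$ at $(x,y)$. Since $p(a,b)\le0$ for $a,b\le0$, both $\mu_i$ are positive. Since $p(a,a)=\phi(a)$ for all $a$, their sum is $\phi$. Hence $\mu_1=\lambda\phi$ with $0\le\lambda\le1$, and $p(x,y)=\lambda\phi(x)+(1-\lambda)\phi(y)<t$. So $x$ and $y$ have an upper bound in $H(\phi,t)$, which proves the first statement. If $\mu\in P_A$ is bounded by $C$ on $H(\phi,t)$, then $\mu\le Ct^{-1}\phi$ by homogeneity, so $\mu=\phi$.
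\end{proof}

\begin{lemma}\label{l:separation}
Let $L\subseteq B_+$ be a directed lower set that contains $\{z\in B_+\colon\|z\|\le\epsilon\}$ for some $\epsilon>0$. For every $y\in B_+\setminus L$ there is a $\psi\in P_B$ with $\sup_L\psi\le\psi(y)$.
\end{lemma}

\begin{proof}
For positive functionals $\mu$ put $\eta(\mu):=\sup_L\mu$. This function is positively homogeneous, and it is additive because $L$ is directed. The convex set $L-B_+$ contains the ball of radius $\epsilon$, so $\eta(\mu)\ge\epsilon\|\mu\|$. Thus $K:=\{\mu\ge0\colon\eta(\mu)\le1\}$ is convex and weak* compact.

As $y\notin L-B_+$, there is a functional $\mu\ne0$ with $\mu\le\mu(y)$ on $L-B_+$. It is positive and $0<\eta(\mu)\le\mu(y)$. Hence the maximum of evaluation at $y$ on $K$ is at least $1$. It is attained at an extreme point $\nu\ne0$ of $K$, and necessarily $\eta(\nu)=1$. If $\nu=\nu_1+\nu_2$ with $\nu_i$ positive and non-zero, then $\nu$ is a convex combination of the points $\nu_i/\eta(\nu_i)\in K$, so both $\nu_i$ are multiples of $\nu$. We can therefore take $\psi:=\nu/\|\nu\|$.
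\end{proof}

\begin{proposition}\label{p:tau}
There is a bijection $\tau\colon P_A\to P_B$ with the following properties.
\begin{enumerate}[(i)]
\item For $\phi\in P_A$ and $\psi\in P_B$ we have $\psi=\tau(\phi)$ if and only if the sets $Q\subseteq A_+$ on which $\phi$ is bounded are exactly those for which $\psi$ is bounded on $f[Q]$.
\item For every $\phi\in P_A$ there is a $t_0>0$ such that for $x,x'\in A_+$,
\[
\phi(x)<\phi(x')\ \text{ and }\ \phi(x')\ge t_0\quad\text{imply}\quad\tau(\phi)(f(x))\le\tau(\phi)(f(x')).
\]
If $B$ is a complete order unit space, then any $t_0>\|f^{-1}(e)\|$ will do.
\end{enumerate}
In particular, the bijection associated with $f^{-1}$ is $\tau^{-1}$.
\end{proposition}

\begin{proof}
Fix $\phi\in P_A$. The sets $L_t:=f[H(\phi,t)]$ are proper directed lower sets that increase to $B_+$. Some $L_{t_0}$ contains all positive elements of sufficiently small norm. Indeed, otherwise there are $y_n\in B_+\setminus L_n$ with $\|y_n\|\le2^{-n}$, and $\sum_ny_n$ lies in no $L_n$. In the order unit case it suffices that $e\in L_{t_0}$, which holds for $t_0>\|f^{-1}(e)\|$. By Lemma~\ref{l:separation}, for each $t>0$ some pure state is bounded on $L_t$. The same statements hold for $f^{-1}$.

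Suppose that $\psi\in P_B$ is bounded on $L_t$ for one value of $t$. For all large $s$ we have $H(\phi,t)\subseteq f^{-1}[H(\psi,s)]$. Some pure state is bounded on the latter set, and it must be $\phi$ by Lemma~\ref{l:halfspace}. So $\phi$ is bounded on $f^{-1}[H(\psi,s)]$ for every $s$. Exchanging the roles of $f$ and $f^{-1}$, we find that $\psi$ is bounded on every $L_t$. Hence the pair $(\phi,\psi)$ satisfies the condition in (i).

Thus every $\phi$ belongs to such a pair, and by symmetry so does every $\psi$. By Lemma~\ref{l:halfspace}, two pure states that are bounded on the same subsets of the cone are equal. So these pairs form the graph of a bijection $\tau$.

For (ii), put $t:=\phi(x')$ and apply Lemma~\ref{l:separation} to $L_t$ and $f(x')$. The resulting pure state is bounded on $L_t$, so it is $\tau(\phi)$. Since $f(x)\in L_t$, the inequality follows.
\end{proof}

\subsection{Engaged pure states and the associative ideal}

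From now on, until subsection~\ref{s:ous}, $A$ and $B$ are JB-algebras. We call a pure state \emph{engaged} if it lies in the linear span of the other pure states, and we write $\E_A$ for the set of these. The next lemma is a dual form of \cite[Lemmas~3.2 and~4.5]{IR}.

\begin{lemma}\label{l:engaged}
The set $P_A$ is the disjoint union of $X_A$ and $\E_A$. For each $\phi\in\E_A$ there are distinct pure states $\phi_1=\phi,\phi_2,\phi_3,\phi_4$ and non-zero $a_1,\dots,a_4\in\R$ with $\sum_ia_i\phi_i=0$.
\end{lemma}

\begin{proof}
A character $\chi$ extends to a normal homomorphism on $A^{**}$. Considering its kernel, we find a central projection $c$ with $\chi(c)=1$ and $U_cx=\chi(x)c$ for all $x$. Every positive functional $\mu$ is then the sum of the positive functionals $\mu(c)\chi$ and $\mu\circ U_{e-c}$. If $\mu\le\chi$, the second one vanishes, so $\chi$ is a pure state. If $\mu$ is a pure state other than $\chi$, then $\mu(c)=0$. Hence $\chi$ is not engaged.

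Let $\phi\in P_A\setminus X_A$. There is an $x\in A$ for which $\mu(y):=\phi(x\circ y)$ is not a multiple of $\phi$. Otherwise commutativity gives $\phi(x\circ y)=\lambda\phi(x)\phi(y)$ for all $x,y$, with a constant $\lambda>0$. Then $\lambda\phi$ is a character, hence a state, and so $\phi$ is a character.

For small $t\neq 0$ the element $e+tx$ is invertible in $\tilde A$, so $U_{e+tx}$ is a linear order automorphism of $A$. Therefore
\[
\phi\circ U_{e+tx}=\phi+2t\mu+t^2\phi\circ U_x
\]
is a positive multiple of a pure state. These pure states differ from $\phi$ for small $t\ne0$ and converge to $\phi$ as $t\to0$, so there are infinitely many of them. Together with $\phi$ they lie in a space of dimension at most three. Any three of them satisfy a linear relation with $\phi$, and no coefficient vanishes because three distinct pure states are independent.
\end{proof}

Define
\[
I_A:=\{x\in A\colon\phi(x)=0\text{ for all }\phi\in\E_A\},\qquad O_A:=\{\chi\in X_A\colon\chi|_{I_A}\ne0\}.
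\]
We identify $C_0(O_A)$ with the functions in $C_0(X_A)$ that vanish outside the open set $O_A$, and we write $\pi$ for the quotient maps onto $A/I_A$ and $B/I_B$.

\begin{lemma}\label{l:ideal}
The set $I_A$ is the largest associative closed ideal of $A$, and $x\mapsto\hat x$ maps it isomorphically onto $C_0(O_A)$. Moreover, $\pi x\ge0$ if and only if $\phi(x)\ge0$ for all $\phi\in\E_A$. Consequently,
\begin{equation}\label{e:order}
x\ge0\quad\text{if and only if}\quad\pi x\ge0\text{ and }\hat x\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For invertible $a\in\tilde A$ the map $\phi\mapsto\phi\circ U_a$ permutes the rays spanned by the pure states, and it fixes the ray of each character. So it permutes the rays spanned by $\E_A$, and $U_aI_A\subseteq I_A$. Since $4t\,x\circ y=U_{e+tx}y-U_{e-tx}y$, the closed subspace $I_A$ is an ideal. The pure states separate the points of $A$, so $x\mapsto\hat x$ is injective on $I_A$, and $I_A$ is associative. Its image is a closed ideal of $C_0(X_A)$ and hence equals $C_0(O_A)$.

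Let $K$ be an associative closed ideal and let $\phi\in P_A$ be non-zero on $K$. The $\sigma$-weak closure of $K$ is associative and equals $U_cA^{**}$ for a central projection $c$. By purity $\phi=\phi\circ U_c$. For $0\le a\le c$ the functional $x\mapsto\phi(a\circ x)$ lies between $0$ and $\phi$, so it equals $\phi(a)\phi$. Thus $\phi$ is a character. This shows that $K\subseteq I_A$.

Write $x=x_+-x_-$ by the functional calculus. Then $\pi x\ge0$ if and only if $x_-\in I_A$, in which case $\phi(x)\ge0$ for $\phi\in\E_A$. Conversely, suppose that $\phi(x)\ge0$ for all $\phi\in\E_A$. By the first paragraph $\phi(U_{x_-+\epsilon e}x)\ge0$ for these $\phi$ and all $\epsilon>0$. Letting $\epsilon\to0$ gives $\phi(x_-^3)\le0$. Hence $x_-^3\in I_A$, and so $x_-\in I_A$. Finally, \eqref{e:order} follows from $P_A=\E_A\cup X_A$.
\end{proof}

\subsection{Linearity modulo the associative ideal}

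\begin{theorem}\label{t:linear}
We have $\tau[\E_A]=\E_B$, and for every $\phi\in\E_A$ there is an $\alpha>0$ such that $\tau(\phi)(f(x))=\alpha\phi(x)$ for all $x\in A_+$.
\end{theorem}

\begin{proof}
Choose $\phi_1=\phi,\dots,\phi_4$ and $a_1,\dots,a_4$ as in Lemma~\ref{l:engaged}, and put $\psi_i:=\tau(\phi_i)$. The functions
\[
k_i(s):=\sup\{\phi_i(f^{-1}(y))\colon y\in H(\psi_i,s)\}\qquad(s>0)
\]
are finite, non-decreasing and unbounded. By Proposition~\ref{p:tau}(ii) for $f^{-1}$, there is an $r_0>0$ such that
\begin{equation}\label{e:sandwich}
k_i(s)\le\phi_i(f^{-1}(y))\le k_i(s+)\qquad\text{whenever }y\in B_+\text{ and }s=\psi_i(y)>r_0.
\end{equation}

We first show that $k_i$ is affine for large $s$. Let $\Psi:=(\psi_1,\dots,\psi_4)$ and $V:=\Psi[B]\subseteq\R^4$. The convex cone $\Psi[B_+]$ spans $V$, so it has interior points in $V$, and all coordinates of such a point are strictly positive. Let $C$ be the set of those interior points whose coordinates all exceed $r_0$. It is non-empty, convex, open in $V$, and stable under multiplication by scalars $\lambda\ge1$. Hence its image $C_i$ under the $i$-th coordinate is an open half-line. Each $k_i$ has only countably many discontinuities, so \eqref{e:sandwich} and $\sum_ia_i\phi_i=0$ give
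\begin{equation}\label{e:pexider}
\sum_{i=1}^4a_ik_i(s_i)=0\qquad\text{for almost all }s\in C.
\end{equation}
Let $\{i,j,l,m\}=\{1,2,3,4\}$. Since any three of $\psi_1,\dots,\psi_4$ are independent, there are $v,w\in V$ with $v_i=w_i=1$ and $v_j=v_l=w_m=0$. Differentiating \eqref{e:pexider} in the directions $v$ and $w$, in the sense of distributions, removes all terms but the $i$-th and yields $k_i''=0$ on $C_i$. Being monotone and unbounded, $k_i$ therefore has the form $k_i(s)=\beta_is+\gamma_i$ on all of $C_i$, with $\beta_i>0$.

Now \eqref{e:pexider} shows that the affine function $\sum_ia_i(\beta_is_i+\gamma_i)$ vanishes on $V$. In particular $\sum_ia_i\beta_i\psi_i=0$, so $\psi_1$ is engaged. By symmetry $\tau[\E_A]=\E_B$. Furthermore, the functions
\[
\delta_i(y):=\phi_i(f^{-1}(y))-\beta_i\psi_i(y)-\gamma_i
\]
satisfy $\sum_ia_i\delta_i=0$ on $B_+$. By \eqref{e:sandwich} there is an $r_1$ such that $\delta_i(y)=0$ whenever $\psi_i(y)>r_1$. Call $y\in B_+$ \emph{large} if $\psi_j(y)>r_1$ for $j=2,3,4$. Then $\delta_1(y)=0$ for every large $y$.

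Let $x\in A_+$, $y:=f(x)$ and $\epsilon>0$. The sets $H(\psi_1,\epsilon)$ and $f[H(\phi_1,\epsilon)]$ are directed, and $\psi_2,\psi_3,\psi_4$ are unbounded on both by Lemma~\ref{l:halfspace} and Proposition~\ref{p:tau}(i). So there are $y'\in H(\psi_1,\epsilon)$ and $x'\in H(\phi_1,\epsilon)$ such that $y'$ and $f(x')$ are large. Then $y+y'$ and $f(x+x')$ are large as well, and
\begin{align*}
\phi_1(x)&\le\phi_1(f^{-1}(y+y'))=\beta_1\psi_1(y+y')+\gamma_1\le\beta_1\psi_1(y)+\gamma_1+\beta_1\epsilon,\\
\beta_1\psi_1(y)+\gamma_1&\le\beta_1\psi_1(f(x+x'))+\gamma_1=\phi_1(x+x')\le\phi_1(x)+\epsilon.
\end{align*}
Hence $\phi_1(x)=\beta_1\psi_1(f(x))+\gamma_1$ on $A_+$, and $x=0$ gives $\gamma_1=0$.
\end{proof}

Functionals that vanish on $I_A$ will also be regarded as functionals on $A/I_A$.

\begin{corollary}\label{c:quotient}
There is a linear order isomorphism $S\colon A/I_A\to B/I_B$ with $\pi f(x)=S\pi x$ for all $x\in A_+$. We have $\tau[X_A]=X_B$ and $\tau[O_A]=O_B$. Moreover, there are constants $0<m\le M$ such that for every $\chi\in X_A\setminus O_A$,
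\begin{equation}\label{e:boundary}
\tau(\chi)\circ S=\alpha_\chi\chi\qquad\text{for some }\alpha_\chi\in[m,M].
\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{t:linear} and Lemma~\ref{l:ideal}, the rule $\pi x\mapsto\pi f(x)$ is a well-defined, additive and positively homogeneous order isomorphism between the cones of the quotients. Let $S$ be its linear extension. By Lemma~\ref{l:engaged} we have $\tau[X_A]=X_B$.

A character $\chi\notin O_A$ is a pure state of $A/I_A$. So there are a pure state $\psi$ of $B/I_B$ and a number $\alpha_\chi$ between $\|S^{-1}\|^{-1}$ and $\|S\|$ with $\psi\circ S=\alpha_\chi\chi$. Then $\psi$ is a pure state of $B$ and $\psi(f(x))=\alpha_\chi\chi(x)$, so $\psi=\tau(\chi)$ by Proposition~\ref{p:tau}(i). In particular $\tau(\chi)\notin O_B$, and by symmetry $\tau[O_A]=O_B$.
\end{proof}

\section{The structure of order isomorphisms}

\subsection{Rescalings}

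In this subsection we write $X:=X_A$ and $O:=O_A$. Let $D$ be a dense subset of $X$ that contains $X\setminus O$. Let $g=(g_\chi)_{\chi\in D}$ be a family of increasing homeomorphisms of $\R_+=[0,\infty)$ such that $g_\chi$ is the identity for $\chi\notin O$. We call $g$ a \emph{rescaling} of $A$ if both $g$ and the inverse family $h:=(g_\chi^{-1})_{\chi\in D}$ satisfy the following conditions, which we state for $g$.
\begin{enumerate}
\item[(R1)] For each $t\ge0$ the function $\chi\mapsto g_\chi(t)$ extends to a continuous function $g^t\colon X\to\R_+$.
\item[(R2)] For $0\le s<t$, every bounded continuous function on $\{g^s<g^t\}$ extends continuously to $X$.
\item[(R3)] If $\epsilon>0$ and $K_1,K_2,\dots\subseteq X$ are compact sets with $g^{1/n}\ge\epsilon$ on $K_n$, then $\bigcup_nK_n$ has compact closure.
\end{enumerate}
Condition (R3) is vacuous if $A$ is unital, and (R2) is vacuous if $D=X$. We call $g$ \emph{maximal} if
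\begin{equation}\label{e:D}
D=\bigcap_{0\le s<t}\{g^s<g^t\}\cap\{h^s<h^t\}.
\end{equation}
An order automorphism $G$ of $C_0(X)_+$ is \emph{local} if, for every open $V\subseteq X$, we have $u\le v$ on $V$ exactly when $Gu\le Gv$ on $V$. For compact $X$, the pointwise representation on a dense $G_\delta$-set in the next proposition is known, see \cite{CS,EK}. Conditions (R1)--(R3) turn it into a characterization.

\begin{proposition}\label{p:rescaling}
Let $g$ be a rescaling. For every $u\in C_0(X)_+$ the function $\chi\mapsto g_\chi(u(\chi))$ on $D$ extends uniquely to a function $g[u]\in C_0(X)_+$, and $u\mapsto g[u]$ is a local order automorphism with inverse $u\mapsto h[u]$. Conversely, every local order automorphism $G$ of $C_0(X)_+$ that satisfies $Gu=u$ on $X\setminus O$ for all $u$ is obtained in this way from a maximal rescaling.
\end{proposition}

\begin{proof}
Put $v(\chi):=g_\chi(u(\chi))$ for $\chi\in D$. As $v\le g^{\|u\|}$, this function is bounded near each point of $X$. It extends continuously if it has a limit along $D$ at every $\chi_0\in X$. Suppose that $\liminf v<s<t<\limsup v$ at $\chi_0$. On the set $\{h^s<h^t\}\supseteq D$ consider the function $(u-h^s)/(h^t-h^s)$, truncated to $[0,1]$. It equals $0$ where $v<s$ and $1$ where $v>t$, which contradicts (R2) for $h$.

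For $\epsilon>0$ let $K_n$ be the closure of $\{\chi\in D\colon v(\chi)>\epsilon,\ \frac1{n+1}<u(\chi)\le\frac1n\}$. This set is compact and $g^{1/n}\ge\epsilon$ on it. The set $\{\chi\in D\colon v(\chi)>\epsilon\}$ lies in $\{u\ge1\}\cup\bigcup_nK_n$, so it has compact closure by (R3). Hence the extension $g[u]$ vanishes at infinity. The same applies to $h$, and the remaining assertions about $u\mapsto g[u]$ can be checked on the dense set $D$.

Now let $G$ be given. For a continuous $u\colon X\to\R_+$ define $Gu(\chi):=Gu'(\chi)$, where $u'\in C_0(X)_+$ agrees with $u$ near $\chi$, and do the same for $G^{-1}$. By locality this extends $G$ to a local order automorphism of the cone $C(X)_+$ of all continuous non-negative functions. Let $g^t$ and $h^t$ be the images of the constant function $t$ under $G$ and $G^{-1}$. For $s<t$ the open sets $\{g^s<g^t\}$ and $\{h^s<h^t\}$ are dense, again by locality. Define $D$ by \eqref{e:D}. Rational $s$ and $t$ suffice there, so $D$ is a dense $G_\delta$-set by Baire's theorem. It contains $X\setminus O$.

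Let $\chi\in D$ and $u,v\in C(X)_+$. If $u(\chi)<s<t<v(\chi)$, then
\[
Gu(\chi)\le g^s(\chi)<g^t(\chi)\le Gv(\chi).
\]
With the same argument for $G^{-1}$, we see that $u(\chi)<v(\chi)$ if and only if $Gu(\chi)<Gv(\chi)$. Hence $Gu(\chi)=g_\chi(u(\chi))$ for an increasing bijection $g_\chi$ of $\R_+$, which is the identity if $\chi\notin O$. We have $g_\chi(t)=g^t(\chi)$ and $g_\chi^{-1}(t)=h^t(\chi)$, so (R1) holds.

By symmetry it remains to prove (R2) for $h$ and (R3) for $g$. Suppose that a bounded continuous function $w$ on $W:=\{h^s<h^t\}$ has no limit at some $\chi_0\in X$. After composing $w$ with a continuous function, we may assume that $0\le w\le1$ and that $w=i$ on an open set $W_i\subseteq W$ whose closure contains $\chi_0$, for $i=0,1$. Put $u:=h^s+w(h^t-h^s)$ on $W$ and $u:=h^s$ elsewhere. Then $u$ is continuous, because $h^t=h^s$ outside $W$. By locality $Gu=s$ on $W_0$ and $Gu=t$ on $W_1$, which contradicts the continuity of $Gu$ at $\chi_0$.

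Finally, let $\epsilon$ and $K_n$ be as in (R3). Choose compactly supported continuous functions $0\le u_n\le\frac1n$ with $u_n=\frac1n$ near $K_n$. Then $u:=\sup_nu_n$ belongs to $C_0(X)_+$, and $\bigcup_nK_n$ lies in the compact set $\{Gu\ge\epsilon\}$.
\end{proof}

Let $\iota\colon C_0(O)\to I_A$ be the inverse of $x\mapsto\hat x$. For a rescaling $g$ we define
\begin{equation}\label{e:Phi}
\Phi_g(x):=x+\iota(g[\hat x]-\hat x)\qquad(x\in A_+).
\end{equation}
Thus $\Phi_g(x)$ is the unique element of $x+I_A$ with $\chi(\Phi_g(x))=g_\chi(\chi(x))$ for all $\chi\in D$. By \eqref{e:order} and Proposition~\ref{p:rescaling}, $\Phi_g$ is an order automorphism of $A_+$ with inverse $\Phi_h$.

Rescalings are particularly simple if $X$ is first countable, for instance if $A$ is separable. In that case a maximal rescaling has $D=X$. Indeed, let $d:=g^t-g^s$ with $s<t$. If $d(\chi)=0$, there are $\chi_n\to\chi$ with $d(\chi_n)$ strictly decreasing to $0$. A bounded continuous function on $(0,\infty)$ with value $(-1)^n$ at $d(\chi_n)$, composed with $d$, then violates (R2). The same holds for $h$.

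Moreover, when $D=X$, condition (R3) says that $g^t\to0$ uniformly as $t\to0$. This is clearly sufficient. If it fails, there are $\epsilon>0$ and points $\chi_n$ with $g^{1/n}(\chi_n)\ge\epsilon$. By (R3) they have a cluster point $\chi$, and $g_\chi(t)\ge\epsilon$ for all $t>0$, which is absurd.

\subsection{Describing the order isomorphisms}

We need two more ingredients: the action of an order isomorphism on the characters, and a way to lift linear maps from $A/I_A$ to $A$.

\begin{proposition}\label{p:characters}
Let $f\colon A_+\to B_+$ be an order isomorphism. Then $\tau\colon X_A\to X_B$ is a homeomorphism, and $F\hat x:=\widehat{f(x)}\circ\tau$ defines a local order automorphism $F$ of $C_0(X_A)_+$.
\end{proposition}

\begin{proof}
Let $x,y\in A_+$. By \eqref{e:order}, an element $z\in(I_A)_+$ satisfies $z\le x$ if and only if $\hat z\le\hat x$. Hence $\hat x\le\hat y$ on $O_A$ if and only if every $z\in(I_A)_+$ below $x$ is also below $y$. By Corollary~\ref{c:quotient}, $f$ maps $(I_A)_+$ onto $(I_B)_+$, so this is equivalent to $\widehat{f(x)}\le\widehat{f(y)}$ on $O_B$. The corresponding equivalence outside $O_A$ and $O_B$ follows from \eqref{e:boundary}. So $F_0\hat x:=\widehat{f(x)}$ defines an order isomorphism $C_0(X_A)_+\to C_0(X_B)_+$. It preserves pointwise minima, and by Proposition~\ref{p:tau}(i),
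\begin{equation}\label{e:infinity}
w(\chi)>0\quad\text{implies}\quad F_0(nw)(\tau(\chi))\to\infty\text{ as }n\to\infty.
\end{equation}

If $\chi\notin\supp u$, choose $w$ with $w(\chi)>0$ and $u\wedge w=0$. Then $F_0u\wedge F_0(nw)=0$ for all $n$, so $\tau(\chi)\notin\supp F_0u$ by \eqref{e:infinity}. By symmetry $\tau[\supp u]=\supp F_0u$.

Let $V\subseteq X_A$ be open and $\chi\in V$. Choose $w\in C_0(X_A)_+$ with $w(\chi)>0$ and $\supp w\subseteq V$. Then $\tau[V]$ contains $\supp F_0(nw)$, which is a neighbourhood of $\tau(\chi)$ for large $n$. So $\tau$ is open, and by symmetry it is a homeomorphism. If $u\le v$ on $V$, then $u\wedge nw\le v$ and hence $F_0u\wedge F_0(nw)\le F_0v$. By \eqref{e:infinity} we get $F_0u(\tau(\chi))\le F_0v(\tau(\chi))$. The same argument applies to $F_0^{-1}$, so $F$ is local.
\end{proof}

\begin{lemma}\label{l:gluing}
Let $S\colon A/I_A\to B/I_B$ be a linear order isomorphism, let $\tau\colon X_A\to X_B$ be a homeomorphism with $\tau[O_A]=O_B$, and let $w\colon X_A\to[m,M]$ be continuous, where $m>0$. Suppose that $\tau(\chi)\circ S=w(\chi)\chi$ for all $\chi\in X_A\setminus O_A$. Then there is a linear order isomorphism $T\colon A\to B$ with
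\[
\pi Tx=S\pi x\quad\text{and}\quad\widehat{Tx}\circ\tau=w\hat x\qquad(x\in A).
\]
If $S$ is a Jordan isomorphism and $w=1$, then $T$ is a Jordan isomorphism.
\end{lemma}

\begin{proof}
Given $x$, choose $y\in B$ with $\pi y=S\pi x$. The function $(w\hat x)\circ\tau^{-1}-\hat y$ belongs to $C_0(O_B)$, so it equals $\hat z$ for some $z\in I_B$. Then $Tx:=y+z$ satisfies both equations, and by \eqref{e:order} no other element does. Uniqueness shows that $T$ is linear, and that it is multiplicative in the last case. By \eqref{e:order} it is positive. The same construction for $S^{-1}$, $\tau^{-1}$ and $1/(w\circ\tau^{-1})$ gives a positive inverse.
\end{proof}

\begin{theorem}\label{t:main}
Let $A$ and $B$ be JB-algebras. A map $f\colon A_+\to B_+$ is an order isomorphism if and only if
\[
f=T\circ\Phi_g
\]
for a linear order isomorphism $T\colon A\to B$ and a rescaling $g$ of $A$, which can be chosen maximal. In that case, if $A$ is unital, then so is $B$, and $f(x)=U_yJ\Phi_g(x)$ for a positive invertible $y\in B$ and a Jordan isomorphism $J\colon A\to B$.
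\end{theorem}

\begin{proof}
We have seen that every map $T\circ\Phi_g$ is an order isomorphism. Conversely, let $f$ be an order isomorphism. Take $S$, $\alpha_\chi$, $m$ and $M$ from Corollary~\ref{c:quotient}, and $F$ from Proposition~\ref{p:characters}. Then $Fu(\chi)=\alpha_\chi u(\chi)$ for $\chi\notin O_A$.

To lift $S$ we must extend $\chi\mapsto\alpha_\chi$ continuously to $X_A$. This space need not be normal, but $F$ itself provides an extension. Being local, $F$ extends to $C(X_A)_+$ as in the proof of Proposition~\ref{p:rescaling}, and the continuous function $F1$ takes the value $\alpha_\chi$ at each $\chi\notin O_A$. Put $w:=(F1\vee m)\wedge M$, and let $T$ be given by Lemma~\ref{l:gluing}.

The map $Gu:=(Fu)/w$ is a local order automorphism of $C_0(X_A)_+$ with $Gu=u$ outside $O_A$. By Proposition~\ref{p:rescaling} there is a maximal rescaling $g$ with $Gu=g[u]$. For $x\in A_+$ we obtain
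\[
\pi T\Phi_g(x)=S\pi x=\pi f(x)\quad\text{and}\quad\widehat{T\Phi_g(x)}\circ\tau=w\,g[\hat x]=F\hat x=\widehat{f(x)}\circ\tau.
\]
Hence $f(x)=T\Phi_g(x)$ by \eqref{e:order}. The last statement follows from Proposition~\ref{p:kadison} and the remark after it.
\end{proof}

\subsection{Automatic linearity and continuity}

\begin{corollary}\label{c:linear}
Let $A$ and $B$ be JB-algebras.
\begin{enumerate}[(i)]
\item Let $f\colon\Omega\to\Theta$ be an order isomorphism between non-empty upper sets of $A$ and $B$. Then there are a linear order isomorphism $T\colon A\to B$ and a $b\in B$ with $f(x)-Tx-b\in I_B$ for all $x\in\Omega$.
\item Suppose that $A_+$ and $B_+$ are order isomorphic. Then all order isomorphisms between them are linear if and only if $A$ has no non-zero associative closed ideal.
\end{enumerate}
\end{corollary}

\begin{proof}
For $x\in\Omega$ the map $y\mapsto f(x+y)-f(x)$ is an order isomorphism from $A_+$ onto $B_+$. By the proof of Theorem~\ref{t:main} there are a linear order isomorphism $T_x$ and a $b_x\in B$ such that $\pi f(z)=\pi(T_xz+b_x)$ for $z\in x+A_+$. The intersection of two translates of $A_+$ contains a third, and its affine hull is $A$. So the affine map $z\mapsto\pi(T_xz+b_x)$ does not depend on $x$, which proves (i).

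If $I_A=\{0\}$, then every $\Phi_g$ is the identity. Otherwise choose a non-zero $w\in C_0(O_A)_+$. Then $g_\chi(t):=t+w(\chi)t^2$ is a rescaling with $D=X_A$, and $\Phi_g$ is not linear. So (ii) follows from Theorem~\ref{t:main}.
\end{proof}

We now turn to the extension question of \cite{IR}. Let $A^{**}_a$ be the atomic part of the bidual of a unital JB-algebra $A$. Its central atoms correspond to the characters of $A$, so by \cite[Proposition~3.5]{IR} it is the direct sum of $\ell^\infty(X_A)$ and its engaged part. The first component of $x\in A$ is $\hat x$, and the second is determined by the values of $\E_A$ at $x$. Recall that a subset of a topological space is \emph{$C^*$-embedded} if all bounded continuous functions on it extend continuously.

\begin{proposition}\label{p:continuity}
Let $A$ and $B$ be unital JB-algebras, and let $f=T\circ\Phi_g$ be as in Theorem~\ref{t:main}, with $g=(g_\chi)_{\chi\in D}$ maximal. The following are equivalent:
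\begin{enumerate}[(i)]
\item $D=X_A$;
\item $f$ is a homeomorphism for the norm topologies;
\item $f$ extends to an order isomorphism from $(A^{**}_a)_+$ onto $(B^{**}_a)_+$.
\end{enumerate}
All order isomorphisms $A_+\to B_+$ have these properties if and only if $X_A$ has no proper dense $C^*$-embedded cozero set that contains $X_A\setminus O_A$. In particular, they all do if $A$ is separable.
\end{proposition}

\begin{proof}
The map $T=U_yJ$ satisfies (ii) and (iii), so we may assume that $f=\Phi_g$.

Suppose that (i) holds. The function $(\chi,t)\mapsto g_\chi(t)$ is separately continuous and monotone in $t$, so it is jointly continuous. The same is true for $h$. As $X_A$ is compact, (ii) follows from \eqref{e:Phi}. Applying $g$ coordinatewise on $\ell^\infty(X_A)_+$, and the identity on the engaged part, gives (iii).

Suppose that (ii) holds, and let $x,y\in A_+$ with $\chi(x)=\chi(y)$. By locality $\chi(f(x))\le\chi(f(y+\epsilon e))$ for all $\epsilon>0$, so $\chi(f(x))=\chi(f(y))$ by continuity and symmetry. Thus $g[u](\chi)$ depends only on $u(\chi)$, for every $\chi\in X_A$. The same conclusion follows from (iii). Indeed, by \cite[Theorem~3.8]{IR} the value $g[u](\chi)$ is then a strictly increasing function of $u(\chi')$ for some character $\chi'$, and locality forces $\chi'=\chi$. In either case $g[h^s]=s$ and $g[h^t]=t$ show that $h^s(\chi)\ne h^t(\chi)$ for $s<t$. The same argument for $f^{-1}$ gives $g^s(\chi)\ne g^t(\chi)$, so (i) holds.

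If $D\ne X_A$, then one of the sets in \eqref{e:D} is a cozero set of the stated kind. Conversely, let $\{w>0\}$ be such a set. We may assume that $0\le w\le1$ and that $w=1$ on the compact set $X_A\setminus O_A$. For $\chi\in\{w>0\}$ put $g_\chi(t):=t^{w(\chi)}$ if $t\le1$, and $g_\chi(t):=t$ if $t\ge1$. Conditions (R1) and (R2) hold for $g$ and its inverse because $\{w>0\}$ is dense and $C^*$-embedded. If $w(\chi)=0$, then $\chi(\Phi_g(te))=1$ for all $0<t\le1$, so $\Phi_g$ is discontinuous at $0$.
\end{proof}

For $A=\ell^\infty$ the set $\mathbb N\subseteq\beta\mathbb N$ is such a cozero set, and we recover a classical type of discontinuous lattice automorphism, cf.\ \cite{K2,LS}. The last line of the proof shows that this map has no $\sigma$-weakly continuous extension to $(A_a^{**})_+$. So the question of van Imhoff and Roelands has a negative answer.

\section{Spaces with order isomorphic cones}

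\subsection{Recovering the Jordan algebra}

We call $q\in A^{**}$ a \emph{quasi-multiplier} of $A$ if $U_xq\in A$ for all $x\in A$. For positive invertible $q\in A^{**}$ put $A_q:=U_{q^{1/2}}A$. By \eqref{e:square}, the closed subspace $A_q$ is a JB-subalgebra of $A^{**}$ if and only if $q$ is a quasi-multiplier. For $C^*$-algebras, the equivalence of (iii) and (iv) below is due to Brown \cite[Remark~4.3(ii)]{B}, see also \cite{HO}.

\begin{theorem}\label{t:isotope}
For JB-algebras $A$ and $B$ the following are equivalent:
\begin{enumerate}[(i)]
\item $A_+$ and $B_+$ are order isomorphic;
\item some non-empty upper sets of $A$ and $B$ are order isomorphic;
\item $A$ and $B$ are linearly order isomorphic;
\item $B$ is Jordan isomorphic to $A_q$ for a positive invertible quasi-multiplier $q$ of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Corollary~\ref{c:linear}. If $T\colon B\to A$ is a linear order isomorphism, write $T^{**}=U_yJ$ by Proposition~\ref{p:kadison}. Then $JB=U_{y^{-1}}A$ is a JB-subalgebra of $A^{**}$, so (iv) holds with $q=y^{-2}$. Finally, $U_{q^{1/2}}$ is a linear order isomorphism from $A$ onto $A_q$, so (iv) implies (i).
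\end{proof}

Without a unit, the Jordan factor of $T^{**}$ need not map one algebra onto the other, see \cite{HO}. We therefore construct a different Jordan isomorphism. The construction is modelled on Brown's use of the polar decomposition in an imprimitivity bimodule \cite[Theorem~3.1]{B}, but it uses only the order and the quadratic representations.

\begin{proposition}\label{p:polar}
Let $T\colon A\to B$ be a linear order isomorphism between JB-algebras, and let $A$ be $\sigma$-unital. Then there is a Jordan isomorphism $J\colon A\to B$ such that $\chi\circ J=\chi'$ whenever $\chi\in X_B$ and $\chi\circ T$ is a multiple of $\chi'\in X_A$.
\end{proposition}

\begin{proof}
Let $a\in A$ be strictly positive. Then $b:=Ta$ is strictly positive in $B$. Put $r:=a^{1/2}$ and $s:=b^{1/2}$. Let $M_a$ be the space of all $x\in A^{**}$ with $-\lambda a\le x\le\lambda a$ for some $\lambda>0$, and define $M_b\subseteq B^{**}$ in the same way.

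We claim that $U_r$ is a linear order isomorphism from $A^{**}$ onto $M_a$. Put $c_n:=(r+\frac1ne)^{-1}$ and $r_n:=r\circ c_n$. The sequence $(r_n)$ increases to the range projection of $a$, which is $e$ by strict positivity. So $U_{r_n}x\to x$ $\sigma$-weakly for all $x\in A^{**}$. If $U_rx\ge0$, then $U_{r_n}x=U_{c_n}U_rx\ge0$, and hence $x\ge0$. If $0\le y\le a$, then $0\le U_{c_n}y\le r_n^2\le e$, and a $\sigma$-weak cluster point $x$ of this sequence satisfies $U_rx=y$. This proves the claim. For $x\in A$ the elements $U_{r_n}x$ lie in $A\cap M_a$ and converge weakly to $x$, so the subspace $A\cap M_a$ is norm dense in $A$. The same statements hold for $b$.

Since $T^{**}$ maps $M_a$ onto $M_b$, there is a linear order isomorphism $J\colon A^{**}\to B^{**}$ with
\begin{equation}\label{e:polar}
U_sJ=T^{**}U_r.
\end{equation}
It is unital, so it is a Jordan isomorphism by Proposition~\ref{p:kadison}. We have to show that $JA=B$.

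Write $T^{**}=U_yJ_0$, and choose $\delta>0$ with $y^2\ge\delta e$. By \eqref{e:square} and \eqref{e:polar},
\[
U_sb=b^2=U_yU_{J_0a}y^2\ge\delta U_y(J_0a)^2=\delta T(a^2)=\delta U_sJa.
\]
Hence $\delta Ja\le b$, and $J$ maps $M_a$ into $M_b$. For $x\in A\cap M_a$ we can therefore write $Jx=U_sz$ with $z\in B^{**}$. Put $d_n:=(s+\frac1ne)^{-1}\in\tilde B$. Then $d_n\circ s^2\to s$ in norm, so
\[
U_{d_n}TU_rx=U_{d_n}U_sU_sz=U_{d_n\circ s^2}z\longrightarrow U_sz=Jx
\]
in norm. The left-hand side lies in $B$, so $Jx\in B$. By density $JA\subseteq B$. The same construction for $T^{-1}$ and $b$ yields $J^{-1}$, so $JA=B$.

Finally, let $\chi\circ T=\alpha\chi'$. Applying $\chi$ to \eqref{e:polar} gives $\chi(b)\chi(Jx)=\alpha\chi'(a)\chi'(x)=\chi(b)\chi'(x)$ for $x\in A$, and $\chi(b)>0$.
\end{proof}

\begin{theorem}\label{t:kaplansky}
Let $A$ and $B$ be JB-algebras such that $A/I_A$ is $\sigma$-unital. Then $A_+$ and $B_+$ are order isomorphic if and only if $A$ and $B$ are Jordan isomorphic.
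\end{theorem}

\begin{proof}
Given an order isomorphism between the cones, take $S$ and $\tau$ from Corollary~\ref{c:quotient} and Proposition~\ref{p:characters}. By \eqref{e:boundary} and Proposition~\ref{p:polar} there is a Jordan isomorphism $J\colon A/I_A\to B/I_B$ with $\tau(\chi)\circ J=\chi$ for all $\chi\in X_A\setminus O_A$. Lemma~\ref{l:gluing} with $w=1$ lifts it to a Jordan isomorphism from $A$ onto $B$. The converse is clear.
\end{proof}

It is known that completely order isomorphic $C^*$-algebras need not be isomorphic if they are not $\sigma$-unital, see \cite[Examples~6.1 and~6.2]{B}, the first of which is due to Choi and Christensen. The following elementary example rules out Jordan isomorphisms as well.

\begin{example}\label{e:plank}
There are continuum many pairwise non-isomorphic JB-algebras, all of them self-adjoint parts of $C^*$-algebras, whose cones are order isomorphic.

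Let $Z:=([0,\omega_1]\times[0,\omega])\setminus\{(\omega_1,\omega)\}$ be the Tychonoff plank. It is locally compact, and its disjoint closed subsets $Z_0:=[0,\omega_1)\times\{\omega\}$ and $Z_1:=\{\omega_1\}\times[0,\omega)$ do not have disjoint neighbourhoods \cite[8.20]{GJ}. For a pair $p=(p_0,p_1)$ of distinct rank one projections in $M_2(\mathbb C)$ define
\[
A(p):=\{x\in C_0(Z;M_2(\mathbb C)_{sa})\colon x(z)\in\R p_i\text{ for }z\in Z_i,\ i=0,1\}.
\]
If $q$ is another such pair, some invertible matrix $c$ maps the range of $p_i$ onto that of $q_i$ for $i=0,1$. Then $x\mapsto cxc^*$ is a linear order isomorphism from $A(p)$ onto $A(q)$. We show that a Jordan isomorphism $J\colon A(p)\to A(q)$ can exist only if $\|p_0-p_1\|=\|q_0-q_1\|$. This number takes all values in $(0,1]$.

A closed ideal of $A(p)$ is stable under multiplication by bounded continuous functions $u$, because $ux=(ux^{1/3})\circ x^{2/3}$. The fibres of $A(p)$ are simple. A partition of unity argument therefore shows that the closed ideals correspond bijectively to the closed subsets of $Z$ on which they vanish. So there are a homeomorphism $\theta$ of $Z$ and Jordan isomorphisms $J_z$ between the fibres such that $(Jx)(z)=J_z(x(\theta(z)))$. Comparing dimensions shows that $\theta$ preserves $Z_0\cup Z_1$. It preserves each $Z_i$, since the points of $Z_0$ have countable neighbourhood bases and those of $Z_1$ do not.

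The function $d_i(z):=\|J_zp_i-q_i\|$ is defined on the open set $Z\setminus Z_{1-i}$ and vanishes on $Z_i$. It is continuous, because near a given point $z_0$ we have $J_zp_i=J(up_i)(z)$, where $u$ has compact support in $Z\setminus Z_{1-i}$ and equals $1$ near $\theta(z_0)$. For every $\epsilon>0$ the neighbourhoods $\{d_0<\epsilon\}$ of $Z_0$ and $\{d_1<\epsilon\}$ of $Z_1$ have a common point $z$. As $J_z$ is an isometry, $\|p_0-p_1\|$ and $\|q_0-q_1\|$ differ by less than $2\epsilon$. Hence they are equal.
\end{example}

\subsection{Complete order unit spaces}\label{s:ous}

Order isomorphic cones in Banach spaces need not be linearly isomorphic, as the coordinatewise square root from $\ell^1_+$ onto $\ell^2_+$ shows. In the presence of order units this cannot happen, even without a Jordan product. For Banach lattices, compare Leung and Tang \cite{LT}.

\begin{theorem}\label{t:ous}
Complete order unit spaces $A$ and $B$ with order isomorphic cones are linearly order isomorphic.
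\end{theorem}

\begin{proof}
Let $f\colon A_+\to B_+$ be an order isomorphism. Identify $P_B$ with $P:=P_A$ by means of $\tau$. Then $A$ and $B$ are closed subspaces of $\ell^\infty(P)$ with the induced order. Put $k_\phi(t):=f(te)(\phi)$ for $t\ge0$, and fix $t_0>\|f^{-1}(e)\|$. Let $\|x\|\le1$ and $t>t_0+1$. By Proposition~\ref{p:tau}(ii), the number $f(te+x)(\phi)$ lies between the one-sided limits of $k_\phi$ at $t+\phi(x)$.

Choose $t_2>t_1>t_0+1$ with $f(t_2e)\ge f(t_1e)+e$. Let $\rho\colon\R\to[0,1]$ be smooth, equal to $1$ on $[t_1,t_2]$, and supported in an interval $[a,b]\subseteq(t_0+1,\infty)$. For $\|x\|\le1$ define
\[
G(x)(\phi):=\int_a^b\rho(t)f(te+x)(\phi)\,dt=\int_0^\infty\rho(t-\phi(x))k_\phi(t)\,dt.
\]
The two integrals agree because $k_\phi$ has only countably many discontinuities. For a partition $(s_j)$ of $[a,b]$ of mesh $\delta$, monotonicity shows that $G(x)$ differs from
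\[
\sum_j\Big(\int_{s_j}^{s_{j+1}}\rho(t)\,dt\Big)f(s_je+x)\in B
\]
by at most $\delta\|f(be+x)\|$ at every $\phi$. Hence $G(x)\in B$.

The functions $k_\phi$ are uniformly bounded on $[0,b+1]$. By the second integral and Taylor's formula, $(G(sx)-G(0))/s$ therefore converges uniformly on $P$ to $\alpha x$ as $s\to0$, where $\alpha\in\ell^\infty(P)$ is given by
\[
\alpha(\phi):=-\int_a^b\rho'(t)k_\phi(t)\,dt=\int\rho\,dk_\phi\ge k_\phi(t_2)-k_\phi(t_1)\ge1.
\]
Thus $\alpha A\subseteq B$. The same argument for $f^{-1}$ gives $\beta\in\ell^\infty(P)$ with $\beta\ge1$ and $\beta B\subseteq A$. The functions that multiply $B$ into itself form a closed unital subalgebra of $\ell^\infty(P)$. It contains $\alpha\beta$, and hence also $(\alpha\beta)^{-1}$ by the Weierstrass approximation theorem. So $B=\alpha\beta B\subseteq\alpha A$, and multiplication by $\alpha$ is a linear order isomorphism from $A$ onto $B$.
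\end{proof}

\end{document}
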